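\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Up}{Up^+(n,\Rset)}
\newcommand{\OL}{\mathcal{O}_\Lambda}
\newcommand{\JL}{\mathcal{J}_\Lambda}
\newcommand{\FS}{\mathcal{F}_S}
\newcommand{\cFS}{\bar{\mathcal{F}}_S}
\newcommand{\PL}{\mathcal{P}_\Lambda}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Parametrization of slices by polytopes\\ through a comparison of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a real symmetric matrix with distinct eigenvalues, listed in decreasing order in a
diagonal matrix $\Lambda$. Its slice $\FS$ consists of the matrices conjugate to $S$ both by a
rotation and by an upper triangular matrix with positive diagonal. Leite and Tomei proved that
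$U^T\Lambda U\mapsto\diag(U\Lambda U^T)$ maps the closure of $\FS$ homeomorphically onto a convex
polytope, and $\FS$ diffeomorphically onto its interior. We give a short, self-contained proof
which needs no description of the boundary of either set. One inequality, obtained by comparing
signs, gives both injectivity on the closure and invertibility of the Jacobian. It also shows that
the inverse map is H\"older continuous with exponent $1/2$, uniformly over all slices with a given
spectrum.
\end{abstract}
\bigskip

\textit{Keywords:} Toda flows, QR decomposition, moment map
\medskip

\textit{Mathematical subject classification:} Primary 37J35, Secondary 15A23

\section{Introduction}

Since the work of Flaschka \cite{F} and Moser \cite{M} on the Toda lattice, much attention has been
paid to the set $\JL$ of Jacobi matrices (real, symmetric, tridiagonal, with positive subdiagonal)
having the eigenvalues of $\Lambda=\diag(\lambda_1>\dots>\lambda_n)$. Tomei \cite{T} found that its
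closure is homeomorphic to the permutohedron $\PL$, the convex hull of the $n!$ rearrangements of
$(\lambda_1,\dots,\lambda_n)$. Bloch, Flaschka and Ratiu \cite{BFR} then derived an explicit
homeomorphism from Atiyah's convexity theorem \cite{A}.

Their formula makes sense on the whole manifold $\OL$ of matrices $X=U^T\Lambda U$, with
$U=(u_{ij})$ orthogonal. The rows of $U$ are unit eigenvectors of $X$: they are unique up to sign
and may be chosen locally as smooth functions of $X$. Hence the \textsl{BFR map}
$$
F\colon\OL\to\Rset^n,\qquad
F(X)=\diag(U\Lambda U^T)=\Big(\sum_j\lambda_j\,u_{ij}^2\Big)_{i=1,\dots,n}
$$
is well defined and smooth. Interiors of polytopes will always be taken within their affine spans.

\begin{thm}[Bloch--Flaschka--Ratiu]\label{bfr}
The map $F$ takes $\bar{\mathcal J}_\Lambda$ homeomorphically onto $\PL$, and $\JL$
diffeomorphically onto the interior of $\PL$.
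\end{thm}

Leite and Tomei \cite{LT} extended this result to arbitrary $S\in\OL$. Write $\Up$ for the upper
triangular matrices with positive diagonal. The \textsl{slice} through $S$ is
$$
\FS=\{O^TSO:\ O\in SO(n,\Rset)\}\cap\{RSR^{-1}:\ R\in\Up\}.
$$
Following \cite{LT}, we call a diagonal matrix in the closure $\cFS$ an \textsl{accessible vertex}.
The images of the accessible vertices under $F$ have for convex hull the \textsl{spectral polytope}
$\PS$.

\begin{thm}[Leite--Tomei]\label{main}
For every $S\in\OL$, the map $F$ takes $\cFS$ homeomorphically onto $\PS$. The slice $\FS$ is a
submanifold of $\OL$, which $F$ takes diffeomorphically onto the interior of $\PS$.
\end{thm}

For a matrix $M$ with $n$ rows and a nonempty set $I\subset\{1,\dots,n\}$, the \textsl{flag minor}
$M_I$ is the determinant formed from the rows in $I$ and the first $|I|$ columns. A matrix
$S=Q^T\Lambda Q\in\OL$ is \textsl{spectrally complete} if no flag minor of $Q$ vanishes.

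\begin{thm}[Leite--Tomei]\label{complete}
We have $\PS=\PL$ if and only if $S$ is spectrally complete.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}. The argument in \cite{LT} computes
all limits of the Toda flows through a refinement of the QR decomposition, locates the faces of the
range with Lyapunov functions, and treats the boundary by induction on $n$. A shorter route can be
assembled from later work. Toda flows rescale flag minors, and $F$ is a weighted sum of moment maps
of Grassmannians: see Kodama and Williams \cite{KW} and, closest to our setting, Bloch and Karp
\cite{BK1,BK2}. One may then invoke the theorem that a moment map takes the nonnegative part of a
toric variety homeomorphically onto its polytope (\cite{A}, \cite[Section 4.2]{Fu}), known to
statisticians as Birch's theorem. The difficulty now lies in that theorem. The short proofs of
Biliotti \cite[Section 4]{Bil} and Bihan \cite[Proposition 1.2]{Bih} have two stages:
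\begin{itemize}
\item on the open orbit, one shows that a potential has positive definite Hessian and grows at
infinity;
\item on the boundary, one identifies the points lying over each face and applies the first stage
again there.
\end{itemize}

Neither stage appears below. In Section 2 we write $F$ as a linear function of squared flag minors.
In Section 3 a comparison of signs shows that, along a slice, this linear function shrinks distances
by at most a bounded factor. Such an inequality survives both passage to the closure and
differentiation, so it settles injectivity and the Jacobian together. In Section 4, preimages are
found by maximizing a monomial on a compact set, in the same way for all points of the polytope.
Reducible matrices require no special treatment. Beyond compactness and basic linear algebra, we
use the Cauchy--Binet formula and the inverse function theorem. Along the way we obtain the estimate
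\begin{equation}\label{holder}
\|X-Y\|^2\le C\,\|F(X)-F(Y)\|,\qquad X,Y\in\cFS,
\end{equation}
with $C$ depending only on $\Lambda$, which we have not seen stated before.

Several ingredients are borrowed, although all are proved here. Proposition \ref{orbit} is the
description of slices given in \cite{LT}. The formulas for minors are standard (compare \cite{BK2}),
and the polytope $P$ of Section 4 is a sum of matroid polytopes, as in Gelfand and Serganova
\cite{GS}. The maximization is the usual proof that a maximum likelihood estimate exists in the
closure of a log-linear model \cite{La}. In that literature uniqueness comes from concavity; the
inequality we use instead also does the work of the Hessian. Its proof adapts the limiting argument
by which Stewart \cite{St} bounded scaled projections. It rests on the fact that $a-b$ and
$\log a-\log b$ have the same sign, which has long been used to prove uniqueness of positive
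equilibria in chemical kinetics \cite{HJ}.

\section{Flag minors along a slice}

Fix $S=Q^T\Lambda Q$, with $Q$ orthogonal. Adding a multiple of the identity to $S$ only translates
the slice and its image, so we suppose $\lambda_n>0$. With $\lambda_{n+1}=0$, the numbers
$c_k=\lambda_k-\lambda_{k+1}$, $1\le k\le n$, are then positive.

An invertible matrix factors uniquely as $M=[M]\,R$, with $[M]$ orthogonal and $R\in\Up$, and the
factors are smooth in $M$. For $\tau\in\Rset^n$ and $U$ orthogonal, set
$$
\tau\cdot U=[D_\tau U],\qquad D_\tau=\diag\big(\exp(\tau_1/2),\dots,\exp(\tau_n/2)\big).
$$
Since $[MR]=[M]$ for $R\in\Up$, this is a smooth action of $\Rset^n$ on the orthogonal group. Let
$K$ be the closure of the orbit $\Rset^n\cdot Q$. It is compact and invariant.

\begin{prop}\label{orbit}
The map $U\mapsto U^T\Lambda U$ takes $\Rset^n\cdot Q$ onto $\FS$, and $K$ onto $\cFS$.
\end{prop}

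\begin{proof}
If $D_\tau Q=UR$ with $U=\tau\cdot Q$, then $U^T\Lambda U=U^{-1}\Lambda U=RSR^{-1}$. This matrix
also equals $O^TSO$ for $O=Q^TU\in SO(n,\Rset)$, so it lies in $\FS$. Conversely, let
$X=O^TSO=RSR^{-1}\in\FS$. Then $OR$ commutes with $S$, so $QORQ^T$ commutes with $\Lambda$ and is
diagonal. Write it as $ED_\tau$, with $E$ a diagonal matrix of signs. Then $D_\tau Q=(EQO)R$, so
$U=EQO$ equals $\tau\cdot Q$, and $U^T\Lambda U=X$. The statement about $K$ follows by compactness.
\end{proof}

\begin{lem}\label{cb}
For $U$ orthogonal and $1\le i,k\le n$,
$$
\sum_{|I|=k}U_I^2=1,\qquad
\sum_{|I|=k,\ i\in I}U_I^2=\sum_{j\le k}u_{ij}^2,\qquad
u_{ik}=\sum_{|I|=k,\ i\in I}\pm\,U_I\,U_{I\setminus\{i\}},
$$
where $U_\emptyset=1$ and the signs do not depend on $U$. In particular, the entries of $U$ are
polynomials in its flag minors.
\end{lem}

\begin{proof}
Let $N$ consist of the first $k$ columns of $U$, and let $r$ be the $i$-th row of $N$. For any
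$n\times k$ matrix $M$, the Cauchy--Binet formula reads $\det(N^TM)=\sum_{|I|=k}U_IM_I$. Taking
$M=N$ gives the first identity. Taking for $M$ the matrix $N$ with row $i$ set to zero gives
$\sum_{|I|=k,\ i\notin I}U_I^2=\det(\mathrm{Id}-r^Tr)=1-\|r\|^2$, hence the second. For the third,
replace the last column of $N$ by the canonical vector $e_i$.
\end{proof}

We use vectors $a=(a_I)$ indexed by the nonempty subsets of $\{1,\dots,n\}$, and the linear map
$$
Aa=\sum_Ia_I\,e_I\in\Rset^n,\qquad\text{where } e_I=\sum_{i\in I}e_i.
$$
The \textsl{weights} of an orthogonal matrix $U$ are $w_I(U)=c_{|I|}\,U_I^2$. Write
$\mu(U)=F(U^T\Lambda U)$. As $\lambda_j=\sum_{k\ge j}c_k$, the first two identities of the lemma
give
\begin{equation}\label{linear}
\sum_{|I|=k}w_I(U)=c_k,\qquad \mu(U)=A\,w(U).
\end{equation}

The action is equally simple in terms of minors. In $\tau\cdot U=D_\tau UR^{-1}$, the left factor
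multiplies $U_I$ by $\exp(\langle\tau,e_I\rangle/2)$. The right factor multiplies it by a positive
number depending only on $|I|$, which is determined by the first identity of the lemma. Thus the
action preserves the sign of each flag minor, and
\begin{equation}\label{scale}
\begin{split}
w_I(\tau\cdot U)&=w_I(U)\,\exp\big(\langle\tau,e_I\rangle-\rho_{|I|}(\tau,U)\big),\\
\rho_k(\tau,U)&=\log\sum_{|J|=k}U_J^2\,\exp\langle\tau,e_J\rangle .
\end{split}
\end{equation}

\section{An inequality for the BFR map}

\begin{prop}\label{key}
There is a constant $\kappa$, independent of $Q$, such that
$$
\|w(V)-w(U)\|\le\kappa\,\|\mu(V)-\mu(U)\|\qquad\text{for all }U,V\in K.
$$
\end{prop}

\begin{proof}
By continuity, it suffices to find $\kappa$ which works for all pairs $U$, $V=\tau\cdot U$ of
orthogonal matrices. If there is none, there are differences $d^m=w(\tau^m\cdot U^m)-w(U^m)$ with
$\|d^m\|>m\,\|Ad^m\|$. Along a subsequence, $d^m/\|d^m\|$ converges to a unit vector $z$. We have
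$Az=0$ and, by \eqref{linear}, $\sum_{|I|=k}z_I=0$ for each $k$. Therefore $z$ is orthogonal to
every one of the vectors of exponents $\ell^m_I=\langle\tau^m,e_I\rangle-\rho_{|I|}(\tau^m,U^m)$:
$$
\sum_Iz_I\,\ell^m_I=\langle\tau^m,Az\rangle-\sum_k\rho_k(\tau^m,U^m)\sum_{|I|=k}z_I=0.
$$
Fix $m$ so large that $z_I\,d^m_I>0$ whenever $z_I\ne0$. By \eqref{scale},
$d^m_I=w_I(U^m)(\exp\ell^m_I-1)$, so that $z_I\,\ell^m_I>0$ whenever $z_I\ne0$. The sum above is
then positive, a contradiction.
\end{proof}

\begin{prop}\label{inj}
The estimate \eqref{holder} holds. In particular, $F$ takes the compact set $\cFS$ homeomorphically
onto its image.
\end{prop}

\begin{proof}
Write $X=U^T\Lambda U$ and $Y=V^T\Lambda V$ with $U,V\in K$. Signs of flag minors are constant on
the orbit, so $U_IV_I\ge0$, and
$$
c_{|I|}\,(U_I-V_I)^2\le c_{|I|}\,|U_I^2-V_I^2|\le\kappa\,\|F(X)-F(Y)\|.
$$
By Lemma \ref{cb}, $X$ and $Y$ are the values of one polynomial map at the points $(U_I)$ and
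$(V_I)$. These points have coordinates in $[-1,1]$, and a polynomial map is Lipschitz on a cube.
\end{proof}

\noindent\textbf{Remark} The exponent in \eqref{holder} is sharp. For $n=2$ and $U$ a rotation by a
small angle $\theta>0$, the distance from $X=U^T\Lambda U$ to the accessible vertex $\Lambda$ has
order $\theta$, while $\|F(X)-F(\Lambda)\|$ has order $\theta^2$.

\section{The image of $\cFS$, its vertices and its interior}

Let $\cB$ be the family of nonempty sets $I$ with $Q_I\ne0$. Consider the polytopes
$$
W=\Big\{a:\ a_I\ge0,\quad a_I=0\text{ for }I\notin\cB,\quad
\sum_{|I|=k}a_I=c_k\text{ for all }k\Big\},\qquad P=A(W).
$$
By \eqref{linear} and \eqref{scale}, $w(K)\subset W$, so $F(\cFS)=\mu(K)\subset P$.

\begin{prop}\label{onto}
For each $a\in W$ there is $V\in K$ such that $\mu(V)=Aa$ and $w_I(V)>0$ whenever $a_I>0$. Thus
$F(\cFS)=P$.
\end{prop}

\begin{proof}
Let $V$ maximize on $K$ the continuous function $h(U)=\prod_{a_I>0}w_I(U)^{a_I}$. Since
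$h(V)\ge h(Q)>0$, the weights of $V$ in the product are positive. By \eqref{scale},
$$
\log h(\tau\cdot V)=\log h(V)+\langle\tau,Aa\rangle-\sum_kc_k\,\rho_k(\tau,V).
$$
As $K$ is invariant, this function of $\tau\in\Rset^n$ has a maximum at $0$. Its gradient there is
$Aa-\sum_Jc_{|J|}V_J^2\,e_J=Aa-\mu(V)$, which must vanish.
\end{proof}

\begin{prop}\label{vert}
The polytope $P$ is the spectral polytope $\PS$.
\end{prop}

\begin{proof}
Since $P=F(\cFS)$ is convex, it contains $\PS$. Conversely, write a vertex of $P$ as $\mu(V)$, with
$V\in K$. Suppose that two distinct sets $I,J$ of equal size have positive weights $w_I(V),w_J(V)$.
Moving a little weight from either one to the other, we find $\mu(V)\pm\epsilon(e_I-e_J)\in P$,
which is impossible at a vertex. So $V$ has a single nonzero flag minor of each size, equal to
$\pm1$. By the third identity of Lemma \ref{cb}, the orthogonal matrix $V$ has integer entries, and
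so is a signed permutation matrix. Hence $V^T\Lambda V$ is an accessible vertex and
$\mu(V)\in\PS$.
\end{proof}

It remains to consider the interiors.

\begin{prop}\label{diffeo}
The slice $\FS$ is a submanifold of $\OL$, and $F$ takes it diffeomorphically onto the interior
$P^\circ$ of $P$.
\end{prop}

\begin{proof}
Let $L$ be the span of the vectors $e_I-e_J$, for $I,J\in\cB$ of equal size, so that
$P\subset\mu(Q)+L$. By \eqref{scale}, a vector $\tau$ orthogonal to $L$ changes no flag minor of
$Q$, and so fixes $Q$. Thus $\Rset^n\cdot Q=L\cdot Q$. A vector $\tau\in L$ is a linear function of
the numbers
$$
\langle\tau,e_I-e_J\rangle=\log\frac{w_I(\tau\cdot Q)}{w_J(\tau\cdot Q)}-\log\frac{w_I(Q)}{w_J(Q)} .
$$
Hence $\tau=T(w(\tau\cdot Q))$ for a smooth $L$-valued map $T$, defined on the vectors whose
coordinates in $\cB$ are positive. In particular, $\tau\mapsto w(\tau\cdot Q)$ is injective on $L$,
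with injective derivative. By Proposition \ref{key}, applied to difference quotients for the
derivative, the same is true of
$$
g\colon L\to\mu(Q)+L,\qquad g(\tau)=\mu(\tau\cdot Q).
$$
By the inverse function theorem, $g$ is a diffeomorphism onto an open subset of $\mu(Q)+L$. This
affine space is therefore the affine span of $P$, and $g(L)\subset P^\circ$.

Any $x\in P^\circ$ is of the form $(1-\epsilon)y+\epsilon\mu(Q)$, with $y\in P$ and $0<\epsilon<1$.
So $x=Aa$ for some $a\in W$ which is positive on $\cB$. Proposition \ref{onto} gives
$V=\lim\tau^m\cdot Q$, with $\tau^m\in L$, such that $\mu(V)=x$ and $w(V)$ is positive on $\cB$.
Then $\tau^m=T(w(\tau^m\cdot Q))$ converges to some $\tau\in L$, and $x=g(\tau)$. Thus
$g(L)=P^\circ$.

Finally, set $G(x)=U^T\Lambda U$, where $U=g^{-1}(x)\cdot Q$. The map $G\colon P^\circ\to\OL$ is
smooth, has image $\FS$, and satisfies $F(G(x))=x$. Having a smooth left inverse, it is an
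embedding, and its inverse is the restriction of $F$.
\end{proof}

Propositions \ref{inj} to \ref{diffeo} prove Theorem \ref{main}. For example, take
$\Lambda=\diag(4,2,1)$. If no flag minor of $Q$ vanishes, $P$ is a translate of the sum of two
oppositely oriented triangles, a hexagon. If only $Q_{\{1,2\}}$ vanishes, one triangle becomes a
segment, and $P$ has vertices $(4,1,2)$, $(1,4,2)$, $(1,2,4)$ and $(2,1,4)$. These are the two
shapes drawn in \cite{LT}.

We close by deducing the other two theorems, starting from the criterion for accessibility given
in \cite{LT}.

\begin{prop}\label{access}
Let $\Pi$ be the permutation matrix with $\Pi e_j=e_{\pi(j)}$. Then $\Pi^T\Lambda\Pi$ is an
accessible vertex if and only if $\{\pi(1),\dots,\pi(k)\}\in\cB$ for every $k$, and this happens if
and only if $\mu(\Pi)\in\PS$.
\end{prop}

\begin{proof}
The second condition says that $w(\Pi)\in W$. If $\Pi^T\Lambda\Pi$ is accessible, some $V\in K$
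agrees with $\Pi$ up to signs of rows, and $w(\Pi)=w(V)\in W$. If $w(\Pi)\in W$, then
$\mu(\Pi)\in P=\PS$. Finally, the $n!$ points $\mu(\Pi)$ are distinct and lie on a sphere, so none
is a convex combination of the others. Thus $\mu(\Pi)\in\PS$ forces $\Pi^T\Lambda\Pi$ to be
accessible.
\end{proof}

Every nonempty set $I$ is of the form $\{\pi(1),\dots,\pi(k)\}$, so Theorem \ref{complete} follows.
The last statement comes from the classical description of Jacobi matrices by Vandermonde matrices,
used also in \cite{LT} and \cite{BK1}.

\begin{prop}
The set $\JL$ is the slice through a spectrally complete matrix.
\end{prop}

\begin{proof}
For $X=U^T\Lambda U\in\OL$, let $N$ have columns $e_1,Xe_1,\dots,X^{n-1}e_1$. If $X$ is a Jacobi
matrix, $N$ is upper triangular with diagonal $1,\,x_{21},\,x_{21}x_{32},\dots$, so $N\in\Up$. If
$N\in\Up$, then $X$ maps the span of $e_1,\dots,e_k$ into that of $e_1,\dots,e_{k+1}$. So $X$ is
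tridiagonal, and the same formula for the diagonal of $N$ shows that it is a Jacobi matrix.

Now $UN=\diag(u)M$, where $u=Ue_1$ and $M=(\lambda_i^{j-1})$. If $N\in\Up$, no entry of $u$
vanishes. Choosing the signs of the rows of $U$ to make $u$ positive, we get $U=[\diag(u)M]$.
Conversely, if $D_\tau M=UR$ with $R\in\Up$, the first columns give $D_\tau=r_{11}\diag(u)$, so that
$N=R/r_{11}\in\Up$. By Proposition \ref{orbit}, $\JL$ is the slice corresponding to $Q=[M]$. The
flag minors of $[M]$ are positive multiples of Vandermonde determinants, and none is zero.
\end{proof}

Together with Theorems \ref{main} and \ref{complete}, this gives Theorem \ref{bfr}.

\end{document}
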